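# A short Lagrangian proof of modified scattering for the Vlasov–Poisson system with a repulsive harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Kwon proved small-data modified scattering for the two-dimensional Vlasov–Poisson system with external potential $-|x|^2/2$. We give a short proof of their theorem from one estimate on the Coulomb kernel and one Gronwall lemma. The scattering argument uses no bootstrap and never differentiates the equation or the field. It requires only the explicit smallness condition $\|\mu_0\|_{2}\|\mu_0\|_{\infty}\le 1/2$, and it improves the convergence rate from $\langle t\rangle^{10}e^{-t}$ to $e^{-2t+C\sqrt t}$. The same two lemmas give the wave operators, for final data of any size and with no derivatives, and the small-data scattering map.

## 1. Introduction

Let $\lambda=\pm1$ and $\Gamma(x)=-\frac1{2\pi}\log|x|$. For $(x,v)\in\mathbb R^2\times\mathbb R^2$ we consider

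$$
\partial_t\mu+v\cdot\nabla_x\mu+(x+\lambda E[\mu])\cdot\nabla_v\mu=0,\qquad E[\mu]=\nabla\Gamma*\int\mu^2\,dv .\tag{1}
$$

The particle distribution is $\mu^2$. Given a final state $\mu_\infty$, put $E_\infty=E[\mu_\infty]$ and define the *profile*

$$
\nu(t,a,b)=\mu\Big(t,\ a\cosh t-e^{-t}\big(b+\lambda tE_\infty(a)\big),\ a\sinh t+e^{-t}\big(b+\lambda tE_\infty(a)\big)\Big).\tag{2}
$$

In the notation of [HK], this is $\mu(t,\mathcal X(t,a-b,b),\mathcal V(t,a-b,b))$. Modified scattering means that $\nu(t)\to\mu_\infty$.

### Known results

A. and R. Velozo Ruiz [VV] proved small-data global existence for (1), and with Bigorgne [BVV] they proved modified scattering. Both papers use vector field methods and assume spatial decay and higher regularity.

The best result we know is due to Huang and Kwon [HK], who adapt the method of [FOPW]. Their Theorem 1.1 assumes that $\mu_0\in C^1$ and

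$$
\|\langle v\rangle\mu_0\|_2+\|\langle v\rangle^3\mu_0\|_\infty+\|\langle v\rangle\nabla_{x,v}\mu_0\|_\infty\le\varepsilon_0 .\tag{3}
$$

It gives a unique global solution and a state $\mu_\infty\in L^2\cap L^\infty$ with $E[\mu_\infty]\in L^\infty$ and $\|\nu(t)-\mu_\infty\|_\infty\lesssim\langle t\rangle^{10}e^{-t}$.

Their Theorems 1.2 and 1.3 construct wave operators and a scattering map when

$$
\|\langle v\rangle\mu_\infty\|_2+\|\langle v\rangle^4\mu_\infty\|_\infty+\|\langle v\rangle\nabla\mu_\infty\|_\infty+\|\langle v\rangle^2\nabla^2\mu_\infty\|_\infty+\|E_\infty\|_{W^{3,\infty}}\le\varepsilon_0 .\tag{4}
$$

There the convergence is locally uniform, and the case of large final data is left open.

Later work concerns related equations. Huang [H] treats the one-dimensional analogue of (1), including large data. Bigorgne [B] constructs homeomorphic wave operators in weighted Sobolev spaces for the three-dimensional system without a potential. Cavanagh [C] proves modified scattering for the Vlasov–Hartree system with no derivatives on the Vlasov datum, using a bootstrap on the field and its gradient.

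### Results

Let $\mathcal D$ be the space of continuous functions $m$ on $\mathbb R^4$ that tend to zero at infinity and satisfy

$$
\|m\|_{\mathcal D}:=\|\langle v\rangle m\|_2+\|\langle v\rangle^2m\|_\infty<\infty .
$$

A *solution* of (1) is a continuous function $\mu\in C(\mathbb R;L^2)$ that is constant along the characteristics and whose density $\int\mu^2dv$ is bounded on bounded time intervals. This class contains the strong solutions of [HK]. We call a solution *dispersive* if, for some $B$,

$$
\|E[\mu](t)\|_\infty\le Be^{-t/2}\qquad(t\ge0).\tag{5}
$$

**Theorem 1.** *Let $\mu_0\in\mathcal D$ with $\|\mu_0\|_{\mathcal D}\le A$.*

*(i) There is a unique global solution with $\mu(0)=\mu_0$. If $\mu_0\in C^1$ has bounded gradient, then $\mu$ is a classical $C^1$ solution, and $\nabla_{x,v}\mu$ is bounded on bounded time intervals.*

*(ii) If $\|\mu_0\|_2\|\mu_0\|_\infty\le\frac12$, then (5) holds with $B=B(A)$.*

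*(iii) If (5) holds, there is $\mu_\infty\in\mathcal D$, equimeasurable with $\mu_0$, such that $E[\mu_\infty]\in L^\infty$ and $\nu(t)\to\mu_\infty$ in $L^2\cap L^\infty$. If also $\mu_0\in C^1$, then with $C=C(A,B)$,*

$$
\|\nu(t)-\mu_\infty\|_\infty\le C\big(1+\|\langle v\rangle\nabla\mu_0\|_\infty\big)\,e^{-2t+C\sqrt t}\qquad(t\geq0).
$$

**Theorem 2.** *For every $\mu_\infty\in\mathcal D$ there is exactly one dispersive solution with $\mu(0)\in\mathcal D$ and $\nu(t)\to\mu_\infty$ in $L^2$. The convergence is also uniform. If $\|\mu_\infty\|_2\|\mu_\infty\|_\infty\le\frac12$, uniqueness holds without assuming (5). If $\mu_\infty\in C^1$ and $\langle v\rangle\nabla\mu_\infty$ is bounded, the solution is classical as in Theorem 1(i).*

**Corollary 3.** *The scattering map $\mu_{-\infty}\mapsto\mu_{+\infty}$ is a bijection of $\{m\in\mathcal D:\|m\|_2\|m\|_\infty\le\frac12\}$ onto itself. The profiles converge in $L^2\cap L^\infty$ in both time directions.*

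A Lipschitz function in $L^2$ tends to zero at infinity. So data satisfying (3) or (4) with $\varepsilon_0=1$ lie in $\mathcal D$ and meet our smallness condition. Hence **Theorem 1 contains [HK, Theorem 1.1]**, and Theorem 2 and Corollary 3 contain [HK, Theorems 1.2 and 1.3]. As in [HK, Theorem 5.1], uniqueness for the final-state problem refers to convergence in $L^2$. Remark 7 explains why pointwise convergence is not enough.

### What is simpler, and what is borrowed

The proof of scattering in [HK] decomposes the field in both position and velocity scales and controls its time variation through the continuity equation. It then runs two bootstraps, one for moments and one for weighted derivatives. Their wave operator requires a new Hamiltonian and weighted estimates on three of its derivatives.

We replace these steps by three observations.

1. In two dimensions, the field is at most linear in the total impulse $P(t)$ received by the particles. For small data this gives $P'\le P/2+C$.
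2. Moving the particles by $\delta$ changes the field by $O(\delta\log(1/\delta))$. In lens variables, the displacement during $[t,t+1]$ carries a factor $e^{-2t}$. This beats the growth of $P$, so the field converges.
3. A log-Lipschitz bound on the field suffices to carry an error from time $t$ back to time $0$, with a loss of only $e^{C\sqrt t}$.

The lens variables and the profile (2) come from [HK]. Controlling velocities by Gronwall's inequality is classical in the two-dimensional theory, which goes back to Ukai and Okabe [UO]. Log-Lipschitz flows come from Yudovich's theory; see [MB, BCD]. Lemma 4(b) is a weighted sup-norm relative of the transport estimates in [L, HJ]. The square-root gain in Lemma 5 uses the anisotropic weighting of position and velocity found in [I]. Scattering is deduced from limits of characteristics in [P, C]. What is new is the argument that combines these ingredients without derivative estimates, and the stronger conclusions it gives.

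## 2. Tools

### Lens variables

Set

$$
q=\frac{x}{\cosh t},\qquad p=v\cosh t-x\sinh t,\qquad\gamma(t,q,p)=\mu(t,x,v).
$$

This change of variables preserves Lebesgue measure and is the identity at $t=0$. Since $\nabla\Gamma$ is homogeneous of degree $-1$, we have $E[\gamma](t,q)=\cosh t\,E[\mu](t,x)$. The characteristic equations become

$$
\dot q=\frac{p}{\cosh^2t},\qquad\dot p=G(t,q),\tag{6}
$$

with $G=\lambda E[\gamma]$. With $G_\infty=\lambda E_\infty$, definition (2) becomes

$$
\nu(t)=\gamma(t)\circ\Psi_t,\qquad\Psi_t(a,b)=\Big(a-(1-\tanh t)\big(b+tG_\infty(a)\big),\ b+tG_\infty(a)\Big).\tag{7}
$$

For any continuous $G_\infty$, the map $\Psi_t$ is a composition of two shears, so it is a measure-preserving homeomorphism. We will use $1-\tanh t\le2e^{-2t}$ and $\cosh^{-2}t\le4e^{-2t}$.

### Three textbook facts

Let $\omega(r)=r\,(1+\log_+(1/r))$, with $\omega(0)=0$. This function is increasing, and for $r\ge0$ and $L\ge1$,

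$$
r\le\omega(r),\qquad\omega(Lr)\le L\,\omega(r),\qquad\omega(r)\le Lr+e^{-L}.\tag{8}
$$

Call a field $G\in C_tL^\infty_y$ *admissible* if $|G(t,y)-G(t,y')|\le C\omega(|y-y'|)$, with $C$ bounded on bounded time intervals. Apart from basic analysis and Brouwer's fixed point theorem, we use only the following.

**(F1) Osgood's lemma** [BCD, §3.1]. Let $d\ge0$ be bounded and measurable, let $h\ge0$ with $\int h\le H$, and let $0\le\delta\le1$. If $d(t)\le\delta+\int_0^th\,\omega(d)\,d\tau$, then $d\le e^{1+H}\delta^{\exp(-H)}$. In particular, $d=0$ if $\delta=0$.

**(F2) Log-Lipschitz flows** [BCD, §3.1; MB, §8.2]. If $G$ is admissible, (6) has unique solutions. Its flow $\Phi_t$ from time $0$ to time $t$ is a measure-preserving homeomorphism of $\mathbb R^4$.

**(F3) Schauder's estimate** [GT, Chapter 4]. For $0<c<1$, $\|\nabla\Gamma*\rho\|_{C^{1,c}}\le C_c(\|\rho\|_1+\|\rho\|_{C^{0,c}})$.

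Fact (F3) serves only to show that $C^1$ data give $C^1$ solutions.

### The field lemma

Write $z=(x,v)$ and $K=\lambda\nabla\Gamma$. For $P\ge0$, let $\mathcal H_P$ be the set of measure-preserving homeomorphisms $Z=(q,p)$ of $\mathbb R^4$ such that

$$
|p(x,v)|\le2|v|+P .
$$

Fix $m\in\mathcal D$ with $\|m\|_{\mathcal D}\le A$. If $Z\in\mathcal H_P$, then $m\circ Z^{-1}\in\mathcal D$, with norm at most $CA(1+P)^2$. Its field is

$$
G_Z(y):=\lambda E[m\circ Z^{-1}](y)=\int K(y-q(z))\,m(z)^2\,dz .
$$

**Lemma 4.** *Let $Z,Z'\in\mathcal H_P$. With an absolute constant $C$:*

*(a) $\|G_Z\|_\infty^2\le\|m\|_2^2\|m\|_\infty^2P^2+CA^4(1+P)$.*

*(b) If $|q(z)-q'(z)|\le\delta\langle v\rangle$ for all $z$, then $\|G_Z-G_{Z'}\|_\infty\le CA^2(1+P)^2\omega(\delta)$.*

*(c) $|G_Z(y)-G_Z(y')|\le CA^2(1+P)^2\omega(|y-y'|)$.*

*Proof.* Let $\rho$ and $\sigma$ be the integrals in $p$ of $m^2\circ Z^{-1}$ and $(\langle v\rangle m^2)\circ Z^{-1}$. We have $\langle v\rangle m^2\le A^2\langle v\rangle^{-3}$ and $|v|\ge(|p|-P)/2$. Moreover,

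$$
\int_{|p|>P}\big\langle(|p|-P)/2\big\rangle^{-3}dp\le C(1+P).
$$

Splitting the integrals at $|p|=P$ therefore gives

$$
\|\rho\|_\infty\le\pi\|m\|_\infty^2P^2+CA^2(1+P),\qquad\|\sigma\|_1+\|\sigma\|_\infty\le CA^2(1+P)^2 .
$$

(a) For $r>0$ we have $|\xi|^{-1}\le r^{-1}+(|\xi|^{-1}-r^{-1})_+$, and the last term has integral $\pi r$. Thus $2\pi|K*\rho|\le\|\rho\|_1/r+\pi r\|\rho\|_\infty$. Optimizing in $r$ gives

$$
\|K*\rho\|_\infty^2\le\|\rho\|_1\|\rho\|_\infty/\pi .\tag{9}
$$

Since $G_Z=K*\rho$ and $\|\rho\|_1=\|m\|_2^2$, this proves (a).

(b) Put $k(\xi)=\min(|\xi|^{-1},\delta|\xi|^{-2})$. The identity

$$
|K(\xi)-K(\xi')|=\frac{|\xi-\xi'|}{2\pi|\xi||\xi'|}
$$

shows that $|K(\xi)-K(\xi')|\le w\,(k(\xi)+k(\xi'))$ whenever $|\xi-\xi'|\le\delta w$ and $w\ge1$. Indeed, if $|\xi|\le|\xi'|$, the fraction is at most $|\xi|^{-1}$ and at most $\delta w|\xi|^{-2}$. Taking $w=\langle v\rangle$ and integrating against $m^2dz$, we get $|G_Z-G_{Z'}|\le k*(\sigma+\sigma')$. Finally,

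$$
k*\sigma\le\|\sigma\|_\infty\int_{|\xi|<1}k\,d\xi+\delta\|\sigma\|_1\le2\pi\,\omega(\delta)\big(\|\sigma\|_\infty+\|\sigma\|_1\big),
$$

and likewise for $\sigma'$.

(c) Apply (b) to $Z'=(q+y-y',p)$. ∎

The same computation with $w=1$ shows that $K*\rho$ is log-Lipschitz for every $\rho\in L^1\cap L^\infty$. Together with (9), applied to differences of densities, this shows that the field of every solution is admissible.

### The Gronwall lemma

**Lemma 5.** *Let $\delta>0$. Let $\alpha,\beta\ge0$ be bounded measurable functions on $[0,T]$ such that*

$$
\alpha(t)\le\delta+M\int_t^Te^{-2\tau}\beta(\tau)\,d\tau,\qquad\beta(t)\le\delta+M\int_t^T\langle\tau\rangle^2\omega(\alpha(\tau))\,d\tau .
$$

*Then $\alpha+\beta\le C\langle T\rangle^3\,\delta\,\exp\big(C\sqrt{\log_+(1/\delta)}\big)$ on $[0,T]$, where $C=C(M)$.*

*Proof.* Set

$$
L=1+\log_+(1/\delta),\qquad I(t)=\int_t^Te^{-2\tau}\beta\,d\tau,\qquad N(t)=\beta(t)+\sqrt L\,e^tI(t).
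$$

By (8), $\omega(\alpha)\le L\alpha+\delta\le CL(\delta+I)$. We also have $LI(\tau)\le\sqrt L\,e^{-\tau}N(\tau)$ and $e^tI(t)\le\int_t^Te^{-\tau}N\,d\tau$. Hence

$$
N(t)\le CL\langle T\rangle^3\delta+C\sqrt L\int_t^T\langle\tau\rangle^2e^{-\tau}N(\tau)\,d\tau .
$$

Gronwall's inequality gives $N\le CL\langle T\rangle^3\delta\,e^{C\sqrt L}$. To finish, use $\alpha\le\delta+MN$ and absorb the factor $L$ into the exponential. ∎

## 3. Proof of Theorem 1

In this section we apply Lemma 4 with $m=\mu_0$. For an admissible field $G$, write

$$
\Phi_t(z)=(q(t),p(t)),\qquad P(t)=\int_0^t\|G(\tau)\|_\infty\,d\tau .
$$

For $0\le t\le t'$, equation (6) gives

$$
|p(t)-v|\le P(t),\qquad|q(t')-q(t)|\le(\tanh t'-\tanh t)\,(1+P(t'))\,\langle v\rangle.\tag{10}
$$

In particular, $\Phi_t\in\mathcal H_{P(t)}$. Through the formula $\gamma(t)=\mu_0\circ\Phi_t^{-1}$, solutions correspond exactly to admissible fields satisfying $G(t)=G_{\Phi_t}$. (Continuity of $\gamma$ in $L^2$ follows from pointwise continuity and conservation of the norm.)

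### Step 1. Existence and uniqueness

Let $G^0=0$ and $G^{n+1}(t)=G_{\Phi^n_t}$, where $\Phi^n$ is the flow of $G^n$. By (10) and Lemma 4, each $G^n$ is admissible and $P_{n+1}'\le C(1+P_n)$. By induction, $1+P_n(t)\le e^{Ct}$.

Fix $T$. By (10), the functions $d_{n,k}(t)=\sup_{z,\,\tau\le t}|\Phi^n_\tau(z)-\Phi^k_\tau(z)|$ are uniformly bounded on $[0,T]$. Lemma 4(b) and (c) give

$$
d_{n+1,k+1}(t)\le C_T\int_0^t\big[\omega(d_{n+1,k+1})+\omega(d_{n,k})\big]d\tau .
$$

So $d=\limsup_{n,k\to\infty}d_{n,k}$ satisfies $d(t)\le2C_T\int_0^t\omega(d)\,d\tau$, and $d=0$ by (F1).

Thus $\Phi^n$ converges uniformly on $[0,T]\times\mathbb R^4$. By Lemma 4(b), $G^n$ also converges uniformly. The limits are an admissible field $G$ and its flow $\Phi$, and Lemma 4(b) gives $G(t)=G_{\Phi_t}$. The distance between the flows of two solutions satisfies the same inequality as $d$, which proves uniqueness. The argument works from any initial time and in either time direction.

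Now suppose that $\mu_0$ is Hölder continuous. By (F1), $\gamma(t)$ is Hölder continuous, uniformly on bounded time intervals. For any $g\in\mathcal D$,

$$
|g^2(q,p)-g^2(q',p)|\le(2\|g\|_{\mathcal D})^{3/2}\langle p\rangle^{-3}\,|g(q,p)-g(q',p)|^{1/2}.
$$

Integrating in $p$ and using (F3), we obtain

$$
\|E[g]\|_{C^{1,c/2}}\le C_c\big(\|g\|_{\mathcal D}+\|g\|_{C^{0,c}}\big)^2.\tag{11}
$$

So $\nabla G$ is bounded on bounded time intervals, and it is continuous in $(t,q)$ by interpolation. The flow and its inverse are therefore $C^1$, with phase-space derivatives bounded on bounded time intervals. The chain rule completes the proof of (i).

### Step 2. Small solutions are dispersive

If $\|\mu_0\|_2\|\mu_0\|_\infty\le\frac12$, Lemma 4(a) gives

$$
P'(t)=\|G(t)\|_\infty\le\tfrac12P(t)+C .
$$

Hence $\|G(t)\|_\infty\le Ce^{t/2}$. Dividing by $\cosh t$ gives (5), which proves (ii).

### Step 3. The field converges

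Assume (5), so that $1+P(t)\le Ce^{t/2}$. For $t\le t'\le t+1$, Lemma 4(b), (10) and (8) give

$$
\|G(t')-G(t)\|_\infty\le C\,(1+P(t+1))^3\,\langle t\rangle e^{-2t}.\tag{12}
$$

The right side is $O(\langle t\rangle e^{-t/2})$. Summing over unit intervals shows that $G$ is bounded and converges uniformly to some $G_\infty$. In particular, $P(t)\le Ct$. Inserting this bound into (12) and Lemma 4(c), we get

$$
\begin{gathered}
\|G(t)\|_\infty\le C,\qquad\|G(t)-G_\infty\|_\infty\le C\langle t\rangle^4e^{-2t},\\
|G(t,y)-G(t,y')|\le C\langle t\rangle^2\omega(|y-y'|).
\end{gathered}\tag{13}
$$

### Step 4. The trajectories converge

This step concerns only the ordinary differential equation (6).

**Proposition 6.** *Let $G$ be an admissible field satisfying (13) for $t\ge0$. There is a map $\Omega:z\mapsto(a,b)$, with $\Omega,\Omega^{-1}\in\mathcal H_C$, such that*

$$
|q(t)-a|\le C\langle v\rangle\langle t\rangle e^{-2t},\qquad|p(t)-b-tG_\infty(a)|\le C\langle v\rangle\langle t\rangle^4e^{-2t}.\tag{14}
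$$

*Moreover, with $\Psi_t$ as in (7), the map $W_t=\Phi_t^{-1}\circ\Psi_t$ satisfies*

$$
|W_t(\Omega z)-z|\le\epsilon(t)\langle v\rangle,\qquad\epsilon(t)=Ce^{-2t+C\sqrt t}.\tag{15}
$$

*Proof.* Since $|p(t)-v|\le Ct$, the limit

$$
a=\lim_{t\to\infty}q(t)=x+\int_0^\infty\frac{p(t)}{\cosh^2t}\,dt
$$

exists. It satisfies the first bound in (14), and $|a-x-v|\le C$. By (13) and (8),

$$
J(t,z):=G(t,q(t))-G_\infty(a)\quad\text{satisfies}\quad|J|\le C\min\big(1,\ \langle v\rangle\langle t\rangle^4e^{-2t}\big).\tag{16}
$$

Define $b=v+\int_0^\infty J\,dt$. The second bound in (14) follows. Both integrals converge locally uniformly in $z$, so $\Omega$ is continuous. Using $\min(1,r)\le\sqrt r$ in (16), we find

$$
\Omega z=Sz+R(z),\qquad S(x,v)=(x+v,v),\qquad|R(z)|\le C\langle v\rangle^{1/2}.\tag{17}
$$

In particular, $|b|\le2|v|+C$ and $|v|\le2|b|+C$.

To prove (15), fix $z$ and $T$. Let $(q',p')$ be the solution of (6) that equals $\Psi_T(\Omega z)$ at time $T$. Its value at time $0$ is $W_T(\Omega z)$. By (13), (14) and (8), the functions

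$$
\alpha=|q-q'|/\langle v\rangle,\qquad\beta=|p-p'|/\langle v\rangle
$$

satisfy the hypotheses of Lemma 5 with $\delta=C\langle T\rangle^4e^{-2T}$. The conclusion of that lemma at time $0$ is (15), after absorbing powers of $\langle T\rangle$ into $Ce^{C\sqrt T}$.

It remains to show that $\Omega$ is a measure-preserving homeomorphism. It is injective by (15). For any $\zeta$, the map $z\mapsto S^{-1}(\zeta-R(z))$ sends a large ball into itself, so $\Omega$ is surjective by Brouwer's theorem. It is proper by (17), hence a homeomorphism.

Let $\varphi\in C_c(\mathbb R^4)$. By (15), $\varphi\circ W_t\to\varphi\circ\Omega^{-1}$ pointwise, and for large $t$ these functions are supported in a fixed compact set. Each $W_t$ preserves measure, so dominated convergence gives $\int\varphi\circ\Omega^{-1}=\int\varphi$. ∎

### Step 5. Conclusion

Define

$$
\mu_\infty=\mu_0\circ\Omega^{-1}.
$$

This function lies in $\mathcal D$ and is equimeasurable with $\mu_0$. By (14), Lemma 4(b) applies to $\Phi_t$ and $\Omega$ with $P=C\langle t\rangle$ and $\delta=C\langle t\rangle e^{-2t}$. It gives $G(t)\to G_\Omega$. Hence $G_\infty=G_\Omega=\lambda E[\mu_\infty]$, and this field is bounded.

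By (7), the profile is therefore $\nu(t)=\mu_0\circ W_t$. Consequently,

$$
(\nu(t)-\mu_\infty)(\Omega z)=\mu_0(W_t(\Omega z))-\mu_0(z).\tag{18}
$$

Take $t$ large enough that $\epsilon(t)\le\frac12$. By (15), every point $(x',v')$ on the segment from $z$ to $W_t(\Omega z)$ has $\langle v'\rangle\ge\langle v\rangle/2$. If $\mu_0\in C^1$, the mean value theorem gives

$$
\|\nu(t)-\mu_\infty\|_\infty\le2\,\epsilon(t)\,\|\langle v\rangle\nabla\mu_0\|_\infty .
$$

On the remaining bounded range of $t$, the left side is at most $2A$. This proves the stated rate.

For general $\mu_0\in\mathcal D$, the right side of (18) is at most $5A\langle v\rangle^{-2}$ in absolute value for large $t$. Since $\mu_0$ is uniformly continuous, it also tends to zero uniformly on each set $\{|v|\le r\}$. So $\nu(t)\to\mu_\infty$ uniformly. Since $\|\nu(t)\|_2=\|\mu_\infty\|_2$, the convergence also holds in $L^2$. This completes the proof of Theorem 1. ∎

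## 4. Wave operators and the scattering map

We now prove Theorem 2. We apply Lemma 4 with $m=\mu_\infty$ and label particles by $\zeta=(a,b)$. The field $G_\infty=\lambda E[\mu_\infty]=G_{\mathrm{id}}$ is bounded and log-Lipschitz.

Consider families $Z_t(\zeta)=(q(t),p(t))$ that solve (6) with their own field $G(t)=G_{Z_t}$. Call such a family *controlled* on a time interval if, on that interval,

$$
Z_t\in\mathcal H_{C\langle t\rangle},\qquad|q(t)-a|\le C\langle b\rangle\langle t\rangle e^{-2t},\qquad|p(t)-b-tG_\infty(a)|\le C\langle b\rangle e^{-t}.\tag{19}
$$

Lemma 4, with $Z'=\mathrm{id}$ in part (b), shows that the field of a controlled family satisfies (13) on that interval.

### Step 1. Comparison

Let $Z$ and $Z'$ be controlled on $[0,T]$. Put

$$
\alpha(t)=\sup_\zeta\frac{|q-q'|}{\langle b\rangle},\qquad\beta(t)=\sup_\zeta\frac{|p-p'|}{\langle b\rangle}.
$$

These functions are bounded, and $\alpha(T)+\beta(T)\le Ce^{-T}$. Lemma 4(b), (c) and (8) give

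$$
|G_{Z_t}(q)-G_{Z'_t}(q')|\le C\langle t\rangle^2\langle b\rangle\,\omega(\alpha(t)).
$$

Lemma 5 therefore yields

$$
\sup_{[0,T]}(\alpha+\beta)\le Ce^{-T/2}.\tag{20}
$$

### Step 2. Approximate solutions

By Step 1 of Section 3, started at time $T$, there is a family $Z^T_t$ that solves (6) with its own field $G^T$ and satisfies

$$
Z^T_T(a,b)=(a,\ b+TG_\infty(a)).
$$

Note that $G^T(T)=G_\infty$. We claim that for large $T$ this family is controlled on $[0,T]$, with constants independent of $T$.

Let $t_0$ be a large constant, chosen below. Suppose that $t_0\le t\le T$ and

$$
\|G^T(\tau)-G_\infty\|_\infty\le e^{-\tau}\qquad(t\le\tau\le T).\tag{21}
$$

Fix $\zeta$, and put $u(\tau)=p(\tau)-b-\tau G_\infty(a)$ and $U=\sup_{[t,T]}|u|$. Integrating $\dot q$ backward from $T$ gives

$$
|q(\tau)-a|\le C(\langle b\rangle+U)\langle\tau\rangle e^{-2\tau}.
$$

It follows that

$$
|\dot u(\tau)|\le e^{-\tau}+C\omega(|q(\tau)-a|)\le C(\langle b\rangle+U)e^{-\tau}.
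$$

Since $u(T)=0$, we get $|u(\tau)|\le C(\langle b\rangle+U)e^{-\tau}$. If $t_0$ is large, this forces $U\le\langle b\rangle$. Hence (19) holds on $[t,T]$, with constants independent of $t_0$ and $T$.

Then (13) improves the right side of (21) to $C\langle\tau\rangle^4e^{-2\tau}$, which is at most $\frac12e^{-\tau}$ if $t_0$ is large. Fix such a $t_0$. By continuity, (21) and (19) hold on all of $[t_0,T]$.

For $0\le t\le t_0$ we have $Z^T_t\in\mathcal H_{P(t)}$, where now $P(t)=C\langle t_0\rangle+\int_t^{t_0}\|G^T\|_\infty\,d\tau$. Lemma 4(a) gives $-P'\le C(1+P)$. So $P$ and $G^T$ are bounded on $[0,t_0]$, uniformly in $T$. This extends (19) to $[0,T]$ with a larger constant and proves the claim.

### Step 3. Existence

By (20) and Lemma 4(b), $Z^T_t$ converges to a map $Z_t$ as $T\to\infty$, and $G^T$ converges to a field $G$ uniformly on bounded time intervals. The field $G$ is admissible and satisfies (13). The curves $t\mapsto Z_t(\zeta)$ solve (6) and obey the two inequalities in (19).

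Let $\Phi$ be the flow of $G$, and let $\Omega$ be given by Proposition 6. Comparing (14) with (19) shows that $\Omega(Z_0(\zeta))=\zeta$. Thus

$$
Z_t=\Phi_t\circ\Omega^{-1}\in\mathcal H_{C\langle t\rangle}.
$$

Lemma 4(b) now gives $G(t)=\lim_{T\to\infty}G_{Z^T_t}=G_{Z_t}$. So $\gamma(t)=\mu_\infty\circ Z_t^{-1}$ is the solution with initial datum $\mu_0=\mu_\infty\circ\Omega\in\mathcal D$. It is dispersive because $G$ is bounded. By Step 5 of Section 3, its profile converges to $\mu_0\circ\Omega^{-1}=\mu_\infty$ in $L^2\cap L^\infty$.

### Step 4. Uniqueness

Let $\mu$ be a dispersive solution with $\mu(0)\in\mathcal D$ and $\nu(t)\to\mu_\infty$ in $L^2$. Theorem 1 provides a final state $\mu'_\infty$ for $\mu$, with profile $\nu'$.

For each $a$, the function $\nu(t,a,\cdot)$ is a translate of $\nu'(t,a,\cdot)$. Integrating the squares in $b$ and passing to the limit in $L^1(da)$ gives $\int\mu_\infty^2\,db=\int(\mu'_\infty)^2\,db$. So the two asymptotic fields agree. Hence $\nu=\nu'$ and $\mu_\infty=\mu'_\infty$.

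By Proposition 6, the family $Z_t=\Phi_t\circ\Omega^{-1}$ is then controlled on $[0,\infty)$. Letting $T\to\infty$ in (20) shows that there is only one such family.

For any solution, $\nu(t)$ is equimeasurable with $\mu_0$, and so is its $L^2$ limit. If $\|\mu_\infty\|_2\|\mu_\infty\|_\infty\le\frac12$, the same bound therefore holds for $\mu_0$. In that case (5) is automatic by Theorem 1(ii).

### Step 5. Regularity

Suppose that $\mu_\infty\in C^1$ and $\langle b\rangle\nabla\mu_\infty$ is bounded. We show that $\Omega\in C^1$ and $|\nabla\Omega|\le C\langle v\rangle$. Since $\langle v\rangle\le C\langle b\rangle$, the datum $\mu_0=\mu_\infty\circ\Omega$ is then $C^1$ with bounded gradient, and Theorem 1(i) applies. Below, $c>0$ may decrease from line to line.

*The datum is Hölder continuous.* Integrating (6) twice gives

$$
q(t)=x+v\tanh t+\int_0^t(\tanh t-\tanh\tau)\,G(\tau,q(\tau))\,d\tau .\tag{22}
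$$

The kernel is at most $2e^{-2\tau}$. Let $|z-z'|=r\le\frac12$. By (13) and (F1), the corresponding positions differ by at most $Cr^c$ for all $t$, and so do their limits. Thus $|J(t,z)-J(t,z')|\le C\langle t\rangle^2r^c$. Taking the geometric mean with (16) and integrating in $t$ gives $|\Omega z-\Omega z'|\le C\langle v\rangle r^c$. Therefore

$$
|\mu_0(z)-\mu_0(z')|\le C\min\big(\langle v\rangle r^c,\ \langle v\rangle^{-2}\big)\le Cr^{c/2}.
$$

*The field converges in $C^1$.* Lemma 5, applied to two characteristics, gives

$$
|\Phi_t^{-1}(w)-\Phi_t^{-1}(w')|\le C\langle t\rangle^3|w-w'|^{1/2}\qquad(|w-w'|\le1).
$$

So $\|\gamma(t)\|_{C^{0,c}}$ grows at most polynomially, and (11) gives $\|G(t)\|_{C^{1,c}}\le C\langle t\rangle^C$. Interpolate this bound with (12) and sum over unit time intervals. We obtain $G_\infty\in C^1$ and $\|\nabla G(t)-\nabla G_\infty\|_\infty\le Ce^{-ct}$. In particular, $\nabla G$ is bounded.

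*The map $\Omega$ is $C^1$.* Differentiating (22) and using Gronwall's inequality gives $|\nabla_zq|\le C$, and then $|\nabla_zp|\le C\langle t\rangle$. Hence $a\in C^1$ and $|\nabla_zq(t)-\nabla_za|\le C\langle t\rangle e^{-2t}$. Now write

$$
\nabla_zJ=\big[\nabla G(t,q)-\nabla G(t,a)\big]\nabla_zq+\big[\nabla G(t,a)-\nabla G_\infty(a)\big]\nabla_zq+\nabla G_\infty(a)\big[\nabla_zq-\nabla_za\big].
$$

By (14) and the bounds just proved, each term is at most $C\langle v\rangle e^{-ct}$. So $b=v+\int_0^\infty J\,dt$ is $C^1$, with $|\nabla_zb|\le C\langle v\rangle$. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

By Theorems 1 and 2 and equimeasurability, $\mu_0\mapsto\mu_{+\infty}$ is a bijection of $\{m\in\mathcal D:\|m\|_2\|m\|_\infty\le\frac12\}$ onto itself.

The function $\tilde\mu(t,x,v)=\mu(-t,x,-v)$ also solves (1). The past profile of [HK, Theorem 1.3] is

$$
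\mu\Big(t,\ a\cosh t+e^t\big(b+\lambda tE_{-\infty}(a)\big),\ a\sinh t+e^t\big(b+\lambda tE_{-\infty}(a)\big)\Big).
$$

It equals $\tilde\nu(-t,a,-b)$, where $\tilde\nu$ is the profile of $\tilde\mu$ for the final state $\mu_{-\infty}(a,-b)$. So $\mu_0\mapsto\mu_{-\infty}$ is a bijection of the same set. Composing its inverse with $\mu_0\mapsto\mu_{+\infty}$ gives the result. ∎

**Remark 7.** Pointwise convergence of the profile does not determine the solution, even for small data. Take a small nonzero $m\in C_c^\infty$ that is radial in $a$ and vanishes near $a=0$. By Newton's theorem, $E[m](a)\ne0$ whenever $m(a,\cdot)\not\equiv0$. Let $\mu$ be the solution with final state $m$. Its profile for the final state $0$ is $m(a,b-\lambda tE[m](a))+o(1)$. This tends to $0$ pointwise, as does the profile of the zero solution.
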